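\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Counting arcs]{Counting arcs in Arnoux-Rauzy interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux, Cassaigne, Ferenczi and Hubert proved that almost every Arnoux-Rauzy exchange of six or nine intervals is uniquely ergodic and measure-theoretically isomorphic to its coding on three letters. We give a short proof by counting: the $2n+1$ words of length $n$ share at most $3n$ arcs of the circle, so more than half of them correspond to a single arc. The same count also yields the diophantine sufficient condition of these authors, in a simpler equivalent form.
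\end{abstract}
\maketitle

Arnoux and Rauzy \cite{ar} attached two dynamical systems to each point of what is now called the {\em Rauzy gasket}: a symbolic system on three letters, of complexity $2n+1$, and an exchange of six intervals on a circle. Following \cite{acfh}, we call them AR3 and AR6, and we call AR9 a version of the second one on nine intervals of the line. The AR3 system is the coding of the AR6 by a partition into three arcs, and this coding may lose information. Indeed, every AR3 system is uniquely ergodic by a theorem of Boshernitzan \cite{bos}, whereas some AR6 interval exchanges are not \cite{ds} \cite{acfh}. The main theorem of Arnoux, Cassaigne, Ferenczi and Hubert says that typically nothing is lost.

\begin{theorem}[\cite{acfh}]\label{main}
For almost every point of the Rauzy gasket, in the sense of Definition \ref{aa} below, the AR6 and AR9 interval exchanges are uniquely ergodic, and the coding map is a measure-theoretic isomorphism onto the AR3 system.
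\end{theorem}

The proof in \cite{acfh} sets up an induction on AR9 interval exchanges, derives substitutions on nine letters and nine sequences of Rokhlin towers, and follows the adjacencies between their levels. This shows that, for one of the three towers seen by the coding, all the levels are intervals. Measure estimates and a Borel-Cantelli argument then show that almost every point is infinitely often in that tower; the authors note that, for Theorem \ref{main} alone, the ergodicity of the induction could be used at this last stage. Dynnikov, Hubert and Skripchenko \cite{dhs} later gave another proof of almost sure unique ergodicity, through measured foliations and positive matrices, but it does not give the isomorphism.\\

From \cite{acfh} we keep the idea that a point is determined by its coding if this coding places it infinitely often in a small interval. Our contribution is a way to obtain these intervals without locating them. The partition of the circle according to the first $n$ letters has $2n+1$ elements and at most $3n$ boundary points, so at least $n+2$ of its elements are arcs (Corollary \ref{half} below). This count replaces the induction on nine intervals, the nine-letter substitutions and the study of their towers. As the AR3 system is ergodic, it is then enough to find a set of positive measure on which the coding can be inverted, and no Borel-Cantelli argument is needed. We use no result from \cite{acfh} or \cite{dhs}. The only facts on Arnoux-Rauzy systems that we quote are the classical ones in Theorem \ref{class}, which hold for all parameters.

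In \cite{acfh}, Theorem \ref{main} is deduced from an explicit sufficient condition. Our proof does not go through it, but the same count gives it too. The notation is that of Definition \ref{pq}, and Remark \ref{equiv} shows that the hypothesis is equivalent to the one in \cite{acfh}.

\begin{theorem}\label{dio}
The conclusions of Theorem \ref{main} hold whenever
$$\sum_{n\,:\,r_{m_n}=I}\frac{1}{d_{n+1}}=+\infty .$$
In particular they hold if the partial quotients $d_n$ are bounded, as in the Tribonacci case.
\end{theorem}

\section{Basic definitions}

We use words on the alphabet $\{a,b,c\}$, and write $|w|$ for the length of $w$. Let $L$ be a set of words, closed under taking subwords. A word $w$ is {\em left special} in $L$ if $iw\in L$ for at least two letters $i$. The {\em symbolic system} of $L$ is the shift $S$ on the set of one-sided sequences $y=y_0y_1\ldots$ all of whose subwords belong to $L$.

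\begin{definition}
Let $T$ be a transformation of a set $X=X_a\sqcup X_b\sqcup X_c$. The {\em coding map} $\pi$ sends $x$ to the sequence $y$ such that $T^nx\in X_{y_n}$ for all $n\geq 0$; thus $\pi T=S\pi$. We write $\pi_n(x)$ for the prefix of length $n$ of $\pi(x)$.
\end{definition}

Intervals and arcs contain their left endpoint and not their right one. Invariant measures are Borel probability measures.

\section{Arnoux-Rauzy systems}

\subsection{The Rauzy gasket and AR3 systems}

\begin{definition}
Starting from $(a_0,b_0,c_0)$, let $(a_{k+1},b_{k+1},c_{k+1})$ be the triple $(a_k-b_k-c_k,b_k,c_k)$ arranged in decreasing order. The {\em Rauzy gasket} $\Gamma$ consists of the starting points for which $a_k>b_k>c_k>0$ for all $k\geq 0$. The {\em directing sequence} of such a point is given by $r_{k+1}=I$, $II$ or $III$ according as $a_k-b_k-c_k$ equals $c_{k+1}$, $b_{k+1}$ or $a_{k+1}$.
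\end{definition}

\begin{definition}
The {\em $k$-blocks} $A_k$, $B_k$, $C_k$ are defined by $(A_0,B_0,C_0)=(a,b,c)$ and
\begin{equation}\label{rules}
(A_{k+1},B_{k+1},C_{k+1})=
\begin{cases}
(A_kB_k,\ A_kC_k,\ A_k)&\text{if } r_{k+1}=I,\\
(A_kB_k,\ A_k,\ A_kC_k)&\text{if } r_{k+1}=II,\\
(A_k,\ A_kB_k,\ A_kC_k)&\text{if } r_{k+1}=III.
\end{cases}
\end{equation}
From now on $L$ is the set of subwords of all the blocks. Its symbolic system $(Y,S)$ is the {\em AR3 system}.
\end{definition}

The {\em Tribonacci} case is the one where every $r_k$ is $I$.

\subsection{Exchanges of six intervals}

\begin{definition}\label{d6}
Let $(a_0,b_0,c_0)\in\Gamma$ and $s=a_0+b_0+c_0$. Divide the circle $X=\mathbb R/2s\mathbb Z$ into three arcs $X_a$, $X_b$, $X_c$ of lengths $2a_0$, $2b_0$, $2c_0$, in either cyclic order, with $0$ as one of the endpoints. The {\em AR6 interval exchange} $T$ swaps the two halves of each of these arcs by translations, and then rotates the circle by $s$.
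\end{definition}

The following facts are due to Arnoux and Rauzy \cite{ar}; we state them with the naming of letters used in \cite{acfh}. Unique ergodicity comes from \cite{bos}, where it is proved for every minimal symbolic system whose number $p(n)$ of words of length $n$ satisfies $\limsup p(n)/n<3$.

\begin{theorem}[\cite{ar}, \cite{bos}]\label{class}
The points of $\Gamma$, up to scaling, correspond bijectively to the directing sequences in which $I$ occurs infinitely often. For each of them,
\begin{itemize}
\item $L$ has $2n+1$ words of length $n$, exactly one of which is left special;
\item the words of length $n$ in $L$ are exactly the $\pi_n(x)$, $x\in X$, for the AR6 interval exchange;
\item $(Y,S)$ is minimal and has a unique invariant measure $\mu$.
\end{itemize}
\end{theorem}

In particular $\mu$ is ergodic. It has no atoms, since an infinite minimal system has no finite orbit.

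\subsection{Exchanges of nine intervals}\label{s9}

\begin{definition}
Let $(a_0,b_0,c_0)\in\Gamma$. An {\em AR9 interval exchange} acts on three disjoint intervals $\Omega$, $\Omega'$, $\Omega''$ of the line. It translates nine intervals $I_1,\ldots,I_9$, of respective lengths
$$a_0-c_0,\quad c_0,\quad b_0,\quad a_0-b_0,\quad b_0,\quad c_0,\quad b_0-c_0,\quad c_0,\quad c_0,$$
which partition $\Omega$, $\Omega'$, $\Omega''$ in the following order, read either always from left to right or always from right to left:
$$\begin{array}{l|c|c|c}
&\Omega&\Omega'&\Omega''\\ \hline
\text{intervals } I_i&7,\,8,\,9,\,1&2,\,3&4,\,5,\,6\\
\text{images } TI_i&1,\,2,\,6,\,7&5,\,9&8,\,3,\,4
\end{array}$$
It is coded by $X_a=I_1\cup I_2\cup I_3\cup I_4$, $X_b=I_5\cup I_6\cup I_7$, $X_c=I_8\cup I_9$.
\end{definition}

As observed in \cite{acfh}, this is an AR6 interval exchange cut at three points. To check it, put $\Omega$, $\Omega'$, $\Omega''$ end to end, in the direction of reading, on a circle of length $2s$. The six arcs
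$$I_1\cup I_2,\quad I_3\cup I_4,\quad I_5,\quad I_6\cup I_7,\quad I_8,\quad I_9$$
have lengths $a_0,a_0,b_0,b_0,c_0,c_0$, and follow one another from the point at distance $b_0+c_0$ after the beginning of $\Omega$. Each is translated by $T$, and the images
$$T(I_3\cup I_4),\quad T(I_1\cup I_2),\quad T(I_6\cup I_7),\quad TI_5,\quad TI_9,\quad TI_8$$
follow one another from the point at distance $b_0+c_0+s$. This is Definition \ref{d6}. The gluing is a Borel bijection which respects the coding, so it is enough to prove Theorems \ref{main} and \ref{dio} for AR6. From now on $(X,T)$ is an AR6 interval exchange.

\section{Counting arcs}

\subsection{Rational independence}

The next lemma is known, see \cite{and} and Proposition 2.1 of \cite{dhs}. We include a proof, by a descent of the same kind as in these papers.

\begin{lemma}\label{ind}
If $(a_0,b_0,c_0)\in\Gamma$, then $a_0$, $b_0$, $c_0$ are rationally independent.
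\end{lemma}
\noindent{\bf Proof}\\
Suppose that $v_0\neq 0$ is an integer vector orthogonal to $(a_0,b_0,c_0)$. If $v_k=(x,y,z)$ is orthogonal to $(a_k,b_k,c_k)$, then $(x,x+y,x+z)$ is orthogonal to $(a_k-b_k-c_k,b_k,c_k)$; we reorder it in the same way as this triple to get $v_{k+1}$. Each $v_k$ is nonzero, so $\min v_k<0<\max v_k$.

Call $\max v-\min v$ the {\em spread} of $v$. The spread of $v_{k+1}$ is that of $(0,y,z)$. Hence it is at most the spread of $v_k$, with equality only if $y$ and $z$ are the two extreme values of $v_k$. Spreads are positive integers, so equality holds for all large $k$. For such $k$, $y$ and $z$ have opposite signs, and $x$ lies strictly between $x+y$ and $x+z$. By the equality at the next step, $x$ must be the first coordinate of $v_{k+1}$. Thus $r_{k+1}=III$ for all large $k$, a contradiction. \qed

\subsection{Connected words}

Let $P$ be the set of the three endpoints of $X_a$, $X_b$, $X_c$. The map $T$ has six discontinuities: the points of $P$ and the midpoints of the three arcs. The main point of the paper is that the coding does not see the midpoints.

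\begin{proposition}\label{cuts}
For $n\geq 1$, the map $\pi_n$ is locally constant at every point outside
$$P_n=P\cup T^{-1}P\cup\ldots\cup T^{-(n-1)}P.$$
\end{proposition}
\noindent{\bf Proof}\\
Let $Q=P+s$; this is the set of endpoints of the three arcs $TX_i=X_i+s$. We first check that $Q$ is disjoint from $P_n$. For integers $x,y,z$, call the point $xa_0+yb_0+zc_0$ even or odd according to the parity of $x+y+z$. This is well defined on the circle, by Lemma \ref{ind} and because $2s$ is even. The points of $P$ are even, and $T$ moves each point by one of the even amounts $s\pm a_0$, $s\pm b_0$, $s\pm c_0$. So the points of $P_n$ are even, while those of $Q$ are odd.

The proposition is clear for $n=1$; assume it for $n$. Then near each $q\in Q$ the map $\pi_n$ is equal to a constant word $w$. As $q$ separates two arcs $TX_i$ and $TX_j$ with $i\neq j$, both $iw$ and $jw$ are in $L$. So $w$ is the unique left special word of length $n$, and it is {\em the same for the three points of $Q$}.

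Now let $x\notin P_{n+1}$. The word $\pi_{n+1}$ is the letter $\pi_1$, which is constant near $x$, followed by $\pi_n\circ T$. If $x$ is not a midpoint, then $T$ is continuous at $x$ and $Tx\notin P_n$, so $\pi_n\circ T$ is constant near $x$. If $x$ is the midpoint of $X_i$, then $T$ sends the points near $x$ close to one or the other endpoint of $TX_i$. Both endpoints are in $Q$, so $\pi_n\circ T=w$ near $x$. \qed

\begin{definition}
A word $w\in L$ of length $n\geq 1$ is {\em connected} if $\pi_n^{-1}(w)$ is an arc.
\end{definition}

\begin{corollary}\label{half}
At least $n+2$ of the $2n+1$ words of length $n$ are connected.
\end{corollary}
\noindent{\bf Proof}\\
The set $P_n$ cuts the circle into at most $3n$ arcs, and $\pi_n$, which is continuous on the right, is constant on each of them. Every word takes up at least one of these arcs, and at least two if it is not connected. So the number $g$ of connected words satisfies $g+2(2n+1-g)\leq 3n$. \qed

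\subsection{Good positions}

We now translate this count in terms of blocks. Let $W_0$ be the empty word, $W_{k+1}=A_kW_k$, and $\ell_k=|W_k|+1$. (The $W_k$ are the classical bispecial words of $L$, but we do not need this.) Two facts follow from (\ref{rules}) by induction on $k$:
\begin{itemize}
\item every infinite concatenation of $k$-blocks begins with $W_k$, because an infinite concatenation of $(k+1)$-blocks is $A_k$ followed by an infinite concatenation of $k$-blocks;
\item $|A_k|+|B_k|+|C_k|=2\ell_k+1$, because both sides increase by $2|A_k|$ from $k$ to $k+1$.
\end{itemize}
By the first fact, in an infinite concatenation of $k$-blocks, the word of length $\ell_k$ starting at a given position of a block $V$ lies inside $VW_k$. So it depends only on $V$ and on the position in $V$. We call this position {\em good} if the word is connected.

\begin{lemma}\label{good}
More than half of the $2\ell_k+1$ positions in $A_k$, $B_k$, $C_k$ are good.
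\end{lemma}
\noindent{\bf Proof}\\
Every word of $L$ occurs in blocks of all large orders, hence in a concatenation of $k$-blocks. So each connected word of length $\ell_k$ starts at one of these positions. There are at least $\ell_k+2$ such words by Corollary \ref{half}, and different words start at different positions. \qed\\

Let $H_k$ be the set of $y\in Y$ whose prefix of length $\ell_k$ is connected, and let $H$ be the set of points which are in $H_k$ for infinitely many $k$.

Each $A_k$ is a prefix of $A_{k+1}$, so these words converge to a sequence $u\in Y$. The rules (\ref{rules}) cut $u$ into $k$-blocks for every $k$, in a nested way. By unique ergodicity, the measure of a clopen set is the density of the times $t$ at which $S^tu$ belongs to it. In particular, {\em $\mu(H_k)$ is the density in $u$ of the good positions of the $k$-blocks}.

\section{Ergodic properties}

\subsection{The isomorphism}

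\begin{proposition}\label{crit}
If $\mu(H)>0$, then $(X,T)$ is uniquely ergodic and $\pi$ is a measure-theoretic isomorphism onto $(Y,S,\mu)$.
\end{proposition}
\noindent{\bf Proof}\\
The image under $\pi$ of any $T$-invariant measure is $S$-invariant, hence equal to $\mu$. This applies to normalized Lebesgue measure; as $\mu$ has no atoms, every fibre $\pi^{-1}(y)$ has length zero. For $y\in H$ the fibre is an intersection of subarcs of $X_{y_0}$, so it contains at most one point. Since $T^j$ maps $\pi^{-1}(y)$ injectively into $\pi^{-1}(S^jy)$, the same holds for every $y$ in $E=\bigcup_{j\geq 0}S^{-j}H$. We have $S^{-1}E\subset E$ and $\mu(E)>0$, so $\mu(E)=1$ by ergodicity.

Thus $\pi$ is injective on the Borel set $X'=\pi^{-1}E$, which has full measure for every invariant $\mu'$. An injective Borel map between standard Borel spaces sends Borel sets to Borel sets (\cite{kec}, Section 15.A). So for every Borel set $Z\subset X'$ we have $\mu'(Z)=\mu'(\pi^{-1}\pi Z)=\mu(\pi Z)$. This determines $\mu'$ and shows that $\pi$ is an isomorphism. \qed

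\begin{definition}\label{aa}
Following \cite{bst} and \cite{acfh}, let $\nu$ be any ergodic shift-invariant measure on $\{I,II,III\}^{\mathbb N}$ for which all cylinders have positive measure. A property holds for {\em almost every} point of $\Gamma$ if it holds for $\nu$-almost every directing sequence.
\end{definition}

\noindent{\bf Proof of Theorem \ref{main}}\\
By the ergodic theorem, for $\nu$-almost every directing sequence there are infinitely many $k$ with $r_{k+1}=r_{k+2}=r_{k+3}=I$. For such a $k$, writing $A,B,C$ for the $k$-blocks, the $(k+3)$-blocks are
$$ABACABA,\qquad ABACAB,\qquad ABAC.$$
Each of them uses each $k$-block at least once and at most four times. By Lemma \ref{good}, the good positions of the $k$-blocks fill more than one eighth of every $(k+3)$-block, so $\mu(H_k)\geq \frac18$. As this holds for infinitely many $k$, we get $\mu(H)\geq\frac18$, and Proposition \ref{crit} applies. \qed

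\subsection{The diophantine condition}

\begin{definition}\label{pq}
Let $m_0=0$, and let $m_1<m_2<\ldots$ be the indices $m$ such that $r_m\neq III$. The {\em partial quotients} are the numbers $d_n=m_n-m_{n-1}$ (denoted by $k_n$ in \cite{acfh}).
\end{definition}

By (\ref{rules}) we have $A_{m_{n+1}}=A_{m_n}^{d_{n+1}}B_{m_n}$. We also need a standard bound on the lengths. Up to order, each rule changes the three lengths $(x,y,z)$ into $(x,x+y,x+z)$, so they always satisfy the triangle inequalities. After a rule $I$ or $II$ the first block has length $x+y$, and $x+z\leq 2x+y$. Hence
\begin{equation}\label{len}
|B_{m_n}|\leq 2|A_{m_n}|,\qquad |C_{m_n}|\leq 2|A_{m_n}|.
\end{equation}

\noindent{\bf Proof of Theorem \ref{dio}}\\
By Proposition \ref{crit}, it is enough to show that the series converges if $\mu(H)=0$. In that case, choose $k_0$ such that $\mu(\bigcup_{k\geq k_0}H_k)<\frac1{24}$. For $k\geq k_0$, we {\em mark} a position of a $k$-block if, for some $j$ with $k_0\leq j\leq k$, it is a good position of the $j$-block in which it lies. Marks are inherited under the rules (\ref{rules}), and the marks of the $k$-blocks have density $\mu(H_{k_0}\cup\ldots\cup H_k)<\frac1{24}$ in $u$.

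Take $n$ large, write $A,B,C$ for the $m_n$-blocks and $d=d_{n+1}$, and let $\alpha_n$ be the proportion of marked positions in $A$. The sequence $u$ is made of the words $A$, $AB$, $AC$, and by (\ref{len}) the block $A$ fills at least one third of each. Therefore $\alpha_n\leq\frac18$. We follow the bounded quantity
$$\beta_n=\min\Big(\alpha_n,\ \frac{\alpha_{n-1}+\alpha_n}{2}\Big).$$

Suppose $r_{m_n}=II$. Then $B=A_{m_{n-1}}$, and this word fills at most half of $A_{m_{n+1}}=A^dB$. So $\alpha_{n+1}\geq(1-t)\alpha_n+t\alpha_{n-1}$ for some $0\leq t\leq\frac12$. Thus both $\alpha_{n+1}$ and $\alpha_n$ are at least $\beta_n$, and $\beta_{n+1}\geq\beta_n$.

Suppose $r_{m_n}=I$. Then $C$ is the shortest of the three blocks, so by Lemma \ref{good} the number of marks in $AB$ is at least
$$\tfrac12(|AB|+|C|)-|C|\geq\tfrac14|AB|.$$
The final $AB$ fills at least $\frac1d$ of $A_{m_{n+1}}=A^{d-1}AB$. Hence $\alpha_{n+1}\geq\alpha_n+\frac1d(\frac14-\alpha_n)\geq\alpha_n+\frac1{8d}$, and
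$$\beta_{n+1}\geq\beta_n+\frac{1}{16\,d_{n+1}}.$$

As $(\beta_n)$ is bounded, the sum of $1/d_{n+1}$ over the $n$ with $r_{m_n}=I$ is finite. The last assertion of the theorem holds because there are infinitely many such $n$. \qed

\begin{remark}\label{equiv}
The condition in \cite{acfh} is $\sum\xi_n=+\infty$, where $\xi_n=1/d_{n+2}$ if $r_{m_{n+1}}=I$ and $d_{n+1}\geq 2$, and otherwise $\xi_n=1/(3^ld_{n+2}\cdots d_{n+l+1})$ for the least $l\geq2$ such that $r_{m_{n+l}}=I$. It is equivalent to ours. Indeed, in the first case $\xi_n$ is the term of index $n+1$ in our series, and in the second it is at most $3^{-l}$ times the term of index $n+l$; so $\sum\xi_n$ is at most $1+\sum_{l\geq 2}3^{-l}$ times our sum. Conversely, let $n\geq 2$ and $r_{m_n}=I$. If $d_n\geq2$ then $\xi_{n-1}=1/d_{n+1}$, and if $d_n=1$ then $\xi_{n-2}\geq 1/(9d_{n+1})$.
\end{remark}

Some condition is necessary: it is shown in \cite{acfh} that unique ergodicity fails when $\sum_n1/d_n<+\infty$. We do not know whether the condition of Theorem \ref{dio} is necessary in general.

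\end{document}
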